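\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title[Endpoint bound for the Hermite projection]{A short proof of the endpoint bound for the Hermite spectral projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp $L^2$--$L^{2(d+3)/(d+1)}$ estimate for the spectral projections of the Hermite operator on $\R^d$. One argument covers every $d\ge2$. We estimate the gradient of an eigenfunction in place of the eigenfunction. In the resulting $TT^*$ kernel the second derivative of Mehler's phase appears as a factor of the amplitude, and it cancels the caustic. The endpoint bound then follows from one integration by parts, an $L^2$ estimate, and the Riesz--Thorin theorem.
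\end{abstract}

\maketitle

\section{Introduction}
The Hermite operator $H=-\Delta+|x|^2$ on $\R^d$ is diagonalized by the Hermite functions $\Phi_\alpha$, $\alpha\in\N_0^d$. They are real valued, form an orthonormal basis of $L^2$, and satisfy $H\Phi_\alpha=(2|\alpha|+d)\Phi_\alpha$. For $\lambda=2N+d$, $N\in\N_0$, the orthogonal projection onto the $\lambda$-eigenspace is
\[
\Pi_\lambda f=\sum_{|\alpha|=N}\inp f{\Phi_\alpha}\Phi_\alpha .
\]
This paper concerns the norm $\|\Pi_\lambda\|_{2\to p}$ of this operator from $L^2$ to $L^p$.

\subsection*{The endpoint estimate}
Following work of Karadzhov \cite{K} and Thangavelu \cite{Th98}, Koch and Tataru \cite{KT} determined the order of $\|\Pi_\lambda\|_{2\to p}$ for $d\ge2$ and every $p\in[2,\infty]$ other than
\[
q=\frac{2(d+3)}{d+1}.
\]
At this exponent they obtained the bound $\lambda^{-1/(2(d+3))}$ on each of the roughly $\log\lambda$ dyadic annuli which approach the sphere $|x|=\sqrt\lambda$. Adding these bounds costs a logarithm. The loss is unavoidable when $d=1$, and they conjectured that it disappears when $d\ge2$. This is now known to be true.

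\begin{thm}\label{main}
Let $d\ge2$. There is a constant $C=C(d)$ such that, for all $\lambda\in2\N_0+d$,
\[
\|\Pi_\lambda\|_{2\to\frac{2(d+3)}{d+1}}\le C\lambda^{-\frac1{2(d+3)}} .
\]
\end{thm}

The power of $\lambda$ is optimal \cite[Section 5]{KT}. Jeong, Lee, and Ryu proved the theorem for $d\ge5$ in \cite[Theorem 1.3]{JLR20}, and for $d\ge3$ in \cite{JLR26}. They showed that the interaction between two annuli decays as their scales separate. The case $d=2$ was settled by Xie and Zhang \cite{XZ}, who combined polar coordinates, Liouville--Green asymptotics, exponential sum estimates, and the annular bounds of \cite{KT}. As reported in \cite[Section 1.1]{XZ}, Jeong, Lee, and Ryu independently treated $d=2$ by a recursive decomposition in space and time.

Our purpose is to give a short proof of Theorem \ref{main} which is the same in all dimensions. Its ingredients are Mehler's formula, the generating function of the $\Phi_\alpha$, and textbook inequalities. No estimate from the papers above is assumed.

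\subsection*{Our approach}
By Mehler's formula the kernel of $\Pi_\lambda$ is an oscillatory integral in a time variable $t$, with phase
\begin{equation}\label{phase}
\phi(x,y,t)=\frac{\lambda t}2+\frac{|x|^2+|y|^2}2\cot t-\frac{x\cdot y}{\sin t}.
\end{equation}
There is a hypersurface of pairs $(x,y)$, the caustic, for which $\partial_t\phi$ and $\partial_t^2\phi$ have a common zero. The $L^1$--$L^\infty$ bound that one would like to interpolate is false there. In \cite{JLR20,JLR26} this is overcome by sectorial decompositions and by cutoffs in $t$ which depend on $(x,y)$. Such cutoffs destroy the easy $L^2$ bound, and recovering it is the hardest part of those papers.

We avoid the caustic by differentiating. For an eigenfunction $u$, the $L^q$ norms of $u$ and of $w^{-1}\nabla u$ are comparable, where $w(x)$ is the local frequency. The $TT^*$ argument for $\nabla u$ applies $\nabla_x\cdot\nabla_y$ to the kernel, and
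\begin{equation}\label{key}
\nabla_x\phi\cdot\nabla_y\phi=-\sin t\;\partial_t^2\phi .
\end{equation}
Thus the amplitude acquires the factor $\partial_t^2\phi$, which vanishes exactly where the phase degenerates. Since this factor comes from differentiation, the $L^2$ theory is unaffected. Interpolation then gives decay between the scale of each annulus and the time scale, and the pieces can be summed without loss.

Several parts of the argument are borrowed. The dyadic decomposition of Mehler's integral and the plan of proving decay between annuli come from \cite{JLR20}, and the final summation plays the role of the weighted $TT^*$ argument in \cite{XZ}. The weight $w$, and the $L^2$ bound near the sphere which we reprove in Section \ref{sec:l2}, are due to Koch and Tataru \cite{KT}. Replacing a projection by a smooth multiplier is standard \cite{So}. Damping an oscillatory integral by a power of the curvature of its phase is also an old idea; see \cite{SS,KPV}. The new point, as far as we know, is that the gradient supplies such a damping factor through \eqref{key}.

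\subsubsection*{\bf Organization}
In Section \ref{sec:tt} we pass to the gradient and set up the $TT^*$ argument. In Section \ref{sec:sum} we deduce Theorem \ref{main} from a kernel estimate and an $L^2$ estimate. These are proved in Sections \ref{sec:ker} and \ref{sec:l2}.

\subsubsection*{\bf Notations}
We fix $d\ge2$ and $\lambda=2N+d$, and $q$ is always the exponent above.
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, where $C$ depends only on $d$ (and on $p$ in Section \ref{sec:tt}). $A\sim B$ means $A\lesssim B\lesssim A$.
\item $P=H-\lambda$, and $R_\tau=(1+i\tau P)^{-1}$ for $\tau>0$.
\item $w(x)=\big(\lambda^{1/3}+\big|\lambda-|x|^2\big|\big)^{1/2}$, and $D_j=w^{-1}\partial_j$.
\item $E_a=\{x: w(x)\le a\}$ for $0<a\le\infty$. In particular, $E_\infty=\R^d$.
\item $T(x,y)$ is the kernel of an operator $T$, and $\widehat\eta(s)=\int\eta(t)e^{-its}dt$.
\end{itemize}

\section{The gradient of an eigenfunction and $TT^*$ argument}\label{sec:tt}

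\subsection{Passing to the gradient}
Since $w\ge\lambda^{1/6}\ge1$, we have
\begin{equation}\label{xw}
|x|\le\sqrt\lambda+w(x)\le2w(x)^3 .
\end{equation}
The next lemma compares a function with its gradient on balls of radius about $1/w$, where no oscillation is involved.

\begin{lem}\label{ell}
Let $1\le p<\infty$ and $g\in\mathcal S(\R^d)$.
\begin{enumerate}
\item[$(a)$] For $0<a\le\infty$,
$\ \|w^{-1}\nabla g\|_{L^p(E_a)}\lesssim\|g\|_{L^p(E_{2a})}+\lambda^{-1/3}\|Pg\|_{L^p(E_{2a})}$.
\item[$(b)$] If $Pg=0$, then $\|g\|_p\lesssim\|w^{-1}\nabla g\|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in\R^d$ set $r=(20w(z))^{-1}$, $B_z=B(z,r)$, and $B_z^*=B(z,2r)$. If $x\in B_z^*$, then \eqref{xw} gives $\big||x|^2-|z|^2\big|\le4r|z|+4r^2\le w(z)^2/2$, so
\[
\tfrac12w(z)^2\le w(x)^2\le\tfrac32w(z)^2 .
\]
It follows that $B_z^*\subset E_{2a}$ whenever $B_z$ meets $E_a$, and that for every $x$
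\[
\int\chi_{B_z}(x)\,w(z)^d\,dz\sim\int\chi_{B_z^*}(x)\,w(z)^d\,dz\sim1 .
\]
Hence it is enough to prove $(a)$ with $B_z,B_z^*$ in place of $E_a,E_{2a}$, and $(b)$ with both norms taken over $B_z$. Indeed, one then integrates the $p$-th powers against $w(z)^d\,dz$, in the case of $(a)$ over those $z$ for which $B_z$ meets $E_a$.

Let $G(y)=g(z+ry)$ and $V(y)=r^2(|z+ry|^2-\lambda)$. Then $|V|\lesssim1$ on $B(0,2)$, and
\[
\Delta G=VG-r^2(Pg)(z+ry).
\]
Since $r^2\le\lambda^{-1/3}$, the local form of $(a)$ follows from the interior estimate
\[
\|\nabla G\|_{L^p(B(0,1))}\lesssim\|G\|_{L^p(B(0,2))}+\|\Delta G\|_{L^p(B(0,2))}.
\]
(Subtract from $G$ the Newtonian potential of $\chi_{B(0,2)}\Delta G$, and use Young's inequality and the mean value property.)

For $(b)$ we note that
\[
|V(0)|+|\nabla V(0)|=r^2\big||z|^2-\lambda\big|+2r^3|z|\gtrsim1 .
\]
The first term is $\gtrsim1$ if $\big||z|^2-\lambda\big|\ge\lambda^{1/3}/2$. Otherwise $r\sim\lambda^{-1/6}$ and $|z|\sim\sqrt\lambda$, so the second term is $\gtrsim1$. Fix a nonzero $\varphi\ge0$ in $C_c^\infty(B(0,1))$. All norms on quadratic polynomials are equivalent, so $\int\varphi V^2\sim1$ and $\|\varphi V\|_{C^1}\lesssim1$. Let $c$ be the mean of $G$ over $B(0,1)$. Testing $\Delta G=VG$ against $\varphi V$ gives
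\[
c\int\varphi V^2=-\int\nabla(\varphi V)\cdot\nabla G-\int\varphi V^2(G-c).
\]
By Poincar\'e's inequality, both $\|G-c\|_{L^p(B(0,1))}$ and $|c|$ are $\lesssim\|\nabla G\|_{L^p(B(0,1))}$. This is the local form of $(b)$.
\end{proof}

\subsection{The $TT^*$ operator}
For $\eta\in C_c^\infty(\R)$ let
\[
\Pi_\lambda[\eta]=\int\eta(t)e^{-itP/2}\,dt=\widehat\eta(P/2).
\]
Its kernel $\sum_\alpha\widehat\eta(|\alpha|-N)\Phi_\alpha(x)\Phi_\alpha(y)$ is a Schwartz function. We define $T[\eta]=\sum_jD_j\Pi_\lambda[\eta]D_j^*$, that is,
\begin{equation}\label{Tker}
T[\eta](x,y)=\frac{\nabla_x\cdot\nabla_y\,\Pi_\lambda[\eta](x,y)}{w(x)w(y)}
=\sum_{j,\alpha}\widehat\eta(|\alpha|-N)\,D_j\Phi_\alpha(x)\,D_j\Phi_\alpha(y).
\end{equation}

Fix $\rho\in C_c^\infty(-\frac12,\frac12)$ with $\widehat\rho\ge0$ and $\widehat\rho(0)=1$, for instance the convolution square of an even bump function of integral one. If $Pu=0$ and $\|u\|_2=1$, the Cauchy--Schwarz inequality and \eqref{Tker} give
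\[
|\inp f{D_ju}|^2\le\sum_{|\alpha|=N}|\inp f{D_j\Phi_\alpha}|^2\le\inp{T[\rho]f}f .
\]
By duality and Lemma \ref{ell}$(b)$, we conclude that
\begin{equation}\label{reduce}
\|\Pi_\lambda\|_{2\to q}^2\lesssim\sup_{\|f\|_{q'}=1}\inp{T[\rho]f}f .
\end{equation}

\subsection{Decomposition in time}
Let $\mathbb D=2^{\Z}\cap[\lambda^{-1/3},1]$, and let $\tau_\circ\sim\lambda^{-1/3}$ be its least element. Choose $\psi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and write
\begin{equation}\label{decomp}
\rho=\eta_\circ+\sum_{\tau\in\mathbb D}\eta_\tau,
\end{equation}
where
\[
\eta_\circ(t)=\rho(t)\psi(2t/\tau_\circ),\qquad
\eta_\tau(t)=\rho(t)\big(\psi(t/\tau)-\psi(2t/\tau)\big).
\]
The function $\eta_\tau$ is supported in $\{\tau/4\le|t|\le\tau\}$, and its $k$-th derivative is $O_k(\tau^{-k})$.

\begin{lem}\label{factor}
Let $\eta=\eta_\tau$ with $\tau\in\mathbb D$, or let $\eta=\eta_\circ$ and $\tau=\tau_\circ$. Then, for $2\le p<\infty$ and $0<a,b\le\infty$,
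\[
\|\chi_{E_a}T[\eta]\chi_{E_b}\|_{p'\to p}\lesssim\tau\,\|\chi_{E_{2a}}R_\tau\|_{2\to p}\,\|\chi_{E_{2b}}R_\tau\|_{2\to p}.
\]
\end{lem}

\begin{proof}
Let $S=R_\tau R_\tau^*=(1+\tau^2P^2)^{-1}$. Since $|\widehat\eta(s/2)|\lesssim\tau(1+\tau^2s^2)^{-2}$, we have $\Pi_\lambda[\eta]=\tau SUS$ with $\|U\|_{2\to2}\lesssim1$. Thus
\[
T[\eta]=\tau\sum_j(D_jS)\,U\,(D_jS)^*,
\]
and it suffices to show $\|\chi_{E_a}D_jS\|_{2\to p}\lesssim\|\chi_{E_{2a}}R_\tau\|_{2\to p}$. For $f\in\mathcal S(\R^d)$ apply Lemma \ref{ell}$(a)$ to $g=Sf$, using $\lambda^{-1/3}\le\tau$. We have $g=R_\tau(R_\tau^*f)$ and $\tau Pg=R_\tau(\tau PR_\tau^*f)$. The claim follows because $R_\tau^*$ and $\tau PR_\tau^*$ are contractions on $L^2$.
\end{proof}

\section{Summation over annuli: Proof of Theorem \ref{main}}\label{sec:sum}
We use Mehler's formula in the following form (see, e.g., \cite{ST}). For $t\notin\pi\Z$,
\begin{equation}\label{mehler}
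e^{-itP/2}(x,y)=\kappa(t)\,|2\pi\sin t|^{-d/2}e^{i\phi(x,y,t)},
\end{equation}
where $\phi$ is given by \eqref{phase} and $\kappa$ is unimodular and locally constant. The theorem is a consequence of the next two estimates.

\begin{prop}\label{kernel}
For $\tau\in\mathbb D$ and all $x,y\in\R^d$,
\[
|T[\eta_\tau](x,y)|\lesssim\tau^{-\frac{d-1}2}\big(w(x)w(y)\big)^{-\frac12}.
\]
\end{prop}

\begin{prop}\label{l2}
For $\tau\in\mathbb D$ and $a>0$,
\[
\|\chi_{E_a}R_\tau\|_{2\to2}^2\lesssim\min\Big(1,\frac a{\tau\sqrt\lambda}\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{reduce} it is enough to show
\begin{equation}\label{goal}
\inp{T[\rho]f}f\lesssim\lambda^{-\frac1{d+3}}\|f\|_{q'}^2 .
\end{equation}
We treat the two parts of \eqref{decomp} separately. The $L^{q'}$--$L^q$ estimates are obtained by Riesz--Thorin interpolation, with weight $\frac2{d+3}$ on the $L^1$--$L^\infty$ bound and weight $\frac{d+1}{d+3}$ on the $L^2$ bound.

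\smallskip
\noindent{\bf Short times.} Interpolating \eqref{mehler} with unitarity gives $\|e^{-itP/2}\|_{q'\to q}\lesssim|\sin t|^{-d/(d+3)}$. Since
\[
R_\tau R_\tau^*=\frac1{4\tau}\int_\R e^{-|t|/(2\tau)}e^{-itP/2}\,dt,
\]
we get $\|R_\tau\|_{2\to q}^2=\|R_\tau R_\tau^*\|_{q'\to q}\lesssim\tau^{-d/(d+3)}$ for $\tau\le1$. Lemma \ref{factor} with $a=b=\infty$ now yields
\begin{equation}\label{short}
\|T[\eta_\circ]\|_{q'\to q}\lesssim\tau_\circ^{\frac3{d+3}}\sim\lambda^{-\frac1{d+3}} .
\end{equation}

\smallskip
\noindent{\bf Long times.} For $a\in2^\Z$ let $\chi_a$ be the indicator function of $\{a/2<w\le a\}$, and set $a_\tau=a/(\tau\sqrt\lambda)$. Proposition \ref{kernel} gives the first of the following bounds. Lemma \ref{factor} and Proposition \ref{l2} give the second:
\begin{align*}
\|\chi_aT[\eta_\tau]\chi_b\|_{1\to\infty}&\lesssim\lambda^{-\frac12}\tau^{-\frac{d+1}2}(a_\tau b_\tau)^{-\frac12},\\
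\|\chi_aT[\eta_\tau]\chi_b\|_{2\to2}&\lesssim\tau\,\min(1,a_\tau)^{\frac12}\min(1,b_\tau)^{\frac12}.
\end{align*}
When we interpolate, the explicit powers of $\tau$ cancel, and we obtain
\[
\|\chi_aT[\eta_\tau]\chi_b\|_{q'\to q}\lesssim\lambda^{-\frac1{d+3}}m(a_\tau)m(b_\tau),
\qquad
m(s):=\min\big(s^{\frac{d-1}{2(d+3)}},\,s^{-\frac1{d+3}}\big).
\]
Because $d\ge2$, we have $\sum_{k\in\Z}m(2^ks)\lesssim1$ uniformly in $s>0$. (This is the step that fails when $d=1$.) We use this first for the sum in $a$, through the Cauchy--Schwarz inequality, and then for the sum in $\tau$:
\begin{align*}
\sum_{\tau\in\mathbb D}|\inp{T[\eta_\tau]f}f|
&\lesssim\lambda^{-\frac1{d+3}}\sum_{\tau\in\mathbb D}\Big(\sum_am(a_\tau)\|\chi_af\|_{q'}\Big)^2\\
&\lesssim\lambda^{-\frac1{d+3}}\sum_{\tau\in\mathbb D}\sum_am(a_\tau)\|\chi_af\|_{q'}^2
\lesssim\lambda^{-\frac1{d+3}}\sum_a\|\chi_af\|_{q'}^2 .
\end{align*}
The last sum is at most $\|f\|_{q'}^2$ since $q'\le2$. Together with \eqref{short}, this proves \eqref{goal}.
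\end{proof}

\section{Estimate for the kernel: Proof of Proposition \ref{kernel}}\label{sec:ker}
Fix $x,y$, and let a prime denote $\partial_t$. Put $a=w(x)$ and $b=w(y)$. By symmetry we may assume $a\ge b$. Since $\tau\ge\lambda^{-1/3}$, we have
\begin{equation}\label{tb}
\tau b^2\ge1 .
\end{equation}

\subsection{Identities for the phase}
Set
\[
\xi=\nabla_x\phi=\frac{x\cos t-y}{\sin t},\qquad
\zeta=\nabla_y\phi=\frac{y\cos t-x}{\sin t}.
\]
Direct computation gives
\begin{equation}\label{ids}
2\phi'=\lambda-|x|^2-|\xi|^2=\lambda-|y|^2-|\zeta|^2,\qquad
\xi=-\zeta\cos t-y\sin t,
\end{equation}
and $\xi'=\zeta/\sin t$. Differentiating the first identity in \eqref{ids}, we get $\phi''\sin t=-\xi\cdot\zeta$, which is \eqref{key}. Consequently,
\[
\nabla_x\cdot\nabla_y\,e^{i\phi}=\Big(\phi''\sin t-\frac{id}{\sin t}\Big)e^{i\phi}.
\]
By \eqref{Tker} and \eqref{mehler}, it follows that
\[
ab\,T[\eta_\tau](x,y)=\int A\,\phi''e^{i\phi}\,dt+O(\tau^{-\frac d2}),
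\qquad A(t)=\frac{\eta_\tau(t)\kappa(t)\sin t}{|2\pi\sin t|^{d/2}} .
\]
We must bound this by $C\tau^{-(d-1)/2}(ab)^{1/2}$. The error term is acceptable by \eqref{tb}. Also $\|A'\|_1\lesssim\tau^{1-d/2}$. So, after an integration by parts, it suffices to show that
\begin{equation}\label{osc}
\Big|\int_I\phi''e^{i\phi}\,dt\Big|\lesssim(ab/\tau)^{\frac12}
\end{equation}
for every interval $I\subset\{\tau/4\le|t|\le\tau\}$.

\subsection{Proof of \eqref{osc}}
Let
\[
a_*=\min(a,\tau b^3),\qquad M=(a_*b/\tau)^{\frac12}.
\]
Then $M\le(ab/\tau)^{1/2}$, and $M\le b^2\le a_*^2$ by \eqref{tb}. From \eqref{ids} and \eqref{xw} we have, on $I$,
\[
|\zeta|^2\le b^2+2|\phi'|,\qquad|\xi|^2\le a^2+2|\phi'|,\qquad|\xi|\le|\zeta|+2\tau b^3 .
\]
Since $b\le\tau b^3$, these imply $|\xi|^2\lesssim a_*^2+|\phi'|$. At a point where $|\phi'|\ge M$ we therefore have $|\zeta|^2\lesssim b^2|\phi'|/M$ and $|\xi|^2\lesssim a_*^2|\phi'|/M$. By \eqref{key},
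\begin{equation}\label{ratio}
|\phi''|\lesssim\frac{|\xi||\zeta|}\tau\lesssim\frac{a_*b}{\tau M}|\phi'|=M|\phi'|
\qquad\text{if }|\phi'|\ge M .
\end{equation}

The functions $\phi'$ and $\phi''$ are rational in $\tan(t/2)$, with degrees bounded by an absolute constant. Hence $I$ splits into $O(1)$ intervals $J$, each of one of the following two types.
\begin{itemize}
\item On $J$, $|\phi'|\le M$ and $\phi'$ is monotone. Then $\int_J|\phi''|\,dt\le2M$.
\item On $J$, $|\phi'|\ge M$ and $\phi''/\phi'$ is monotone. Then integration by parts and \eqref{ratio} give
\[
\Big|\int_J\phi''e^{i\phi}\,dt\Big|=\Big|\int_J\frac{\phi''}{\phi'}\,(e^{i\phi})'\,dt\Big|\le4\sup_J\Big|\frac{\phi''}{\phi'}\Big|\lesssim M .
\]
\end{itemize}
This proves \eqref{osc}, and hence Proposition \ref{kernel}.\qed

\section{$L^2$ estimate near the sphere: Proof of Proposition \ref{l2}}\label{sec:l2}
We first bound the mass of a single eigenfunction near and outside its turning sphere. Koch and Tataru \cite{KT} obtained such a bound by a commutator argument. Here we compute a Gaussian moment. The identity \eqref{normal} below is a form of the classical normal ordering formula for $SU(1,1)$, and we include its proof.

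\begin{lem}\label{moment}
Let $\nu=2n+d$, $Hu=\nu u$, and $\|u\|_2=1$. Then, for $0<s\le\nu^{-1/3}$,
\[
\int e^{s(|x|^2-\nu)}|u(x)|^2\,dx\lesssim(s\nu)^{-\frac12}.
\]
\end{lem}

\begin{proof}
Note that $s\le2^{-1/3}<1$. Let $A_j=(x_j+\partial_j)/\sqrt2$ and $K=\frac12\sum_jA_j^2$, so that $K$ lowers eigenvalues by $4$. We claim that
\begin{equation}\label{normal}
\int e^{s|x|^2}|u|^2\,dx=(1-s)^{-\frac\nu2}\sum_{0\le k\le n/2}\frac{s^{2k}}{(k!)^2}\,\|K^ku\|_2^2 .
\end{equation}
To see this, we use the generating function (see \cite[Chapter 1]{Th93})
\[
G_z(x)=\pi^{-\frac d4}e^{-\frac12|x|^2+\sqrt2\,x\cdot z-\frac12|z|^2}=\sum_\alpha\frac{z^\alpha}{\sqrt{\alpha!}}\,\Phi_\alpha(x),\qquad z\in\R^d .
\]
It satisfies $KG_z=\frac12|z|^2G_z$. Evaluating Gaussian integrals, we find for $z,\tilde z\in\R^d$
\begin{align*}
\int e^{s|x|^2}G_zG_{\tilde z}\,dx&=(1-s)^{-\frac d2}\exp\Big(\frac{z\cdot\tilde z+\frac s2(|z|^2+|\tilde z|^2)}{1-s}\Big),\\
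\inp{K^kG_z}{K^kG_{\tilde z}}&=\big(\tfrac14|z|^2|\tilde z|^2\big)^ke^{z\cdot\tilde z}.
\end{align*}
Let $u_z=\Pi_\nu G_z$, which is the part of $G_z$ of degree $n$ in $z$. Taking the terms of degree $n$ in both $z$ and $\tilde z$ in these two identities, we get
\begin{align*}
\int e^{s|x|^2}u_zu_{\tilde z}\,dx
&=(1-s)^{-\frac d2-n}\sum_{0\le k\le n/2}\frac{s^{2k}}{(k!)^2}\big(\tfrac14|z|^2|\tilde z|^2\big)^k\frac{(z\cdot\tilde z)^{n-2k}}{(n-2k)!}\\
&=(1-s)^{-\frac\nu2}\sum_{0\le k\le n/2}\frac{s^{2k}}{(k!)^2}\inp{K^ku_z}{K^ku_{\tilde z}} .
\end{align*}
The real functions $u_z$ span the eigenspace, so \eqref{normal} follows.

Next, $\sum_jA_j^*A_j=(H-d)/2$ and $\sum_jA_jA_j^*=(H+d)/2$. If $v$ is a normalized eigenfunction with eigenvalue $\nu-4$, then
\[
|\inp{Ku}v|\le\frac12\sum_j\|A_ju\|_2\|A_j^*v\|_2\le\frac14\sqrt{(\nu-d)(\nu-4+d)}\le\frac\nu4 .
\]
Iterating, we obtain $\|K^ku\|_2\le\frac\nu4(\frac\nu4-1)\cdots(\frac\nu4-k+1)$ for $k\le n/2$. By Parseval's identity for the binomial series, the sum in \eqref{normal} is therefore at most
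\[
\sum_{k\ge0}\binom{\nu/4}k^2s^{2k}=\frac1{2\pi}\int_{-\pi}^\pi|1+se^{i\theta}|^{\frac\nu2}\,d\theta\lesssim(1+s)^{\frac\nu2}(s\nu)^{-\frac12}.
\]
In the last step we used $|1+se^{i\theta}|^2=(1+s)^2-4s\sin^2\frac\theta2\le(1+s)^2e^{-s\theta^2/\pi^2}$. Finally, $\big(\frac{1+s}{1-s}\big)^{\nu/2}=e^{s\nu+O(s^3\nu)}\lesssim e^{s\nu}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{l2}]
The bound by $1$ is trivial. We may assume $a\ge\lambda^{1/6}$, since otherwise $E_a$ is empty. For $\nu\in2\N_0+d$ put $h=a^2+|\nu-\lambda|$. Then $h\ge\nu^{1/3}$, and $|x|^2\ge\nu-h$ on $E_a$. If $\nu\ge\lambda/2$, Lemma \ref{moment} with $s=1/h$ gives
\[
\|\chi_{E_a}\Pi_\nu\|_{2\to2}^2\lesssim(h/\lambda)^{\frac12}\le\lambda^{-\frac12}\big(a+|\nu-\lambda|^{\frac12}\big).
\]
If $\nu<\lambda/2$, the same bound is trivial because $h\ge\lambda/2$. We write $R_\tau f=\sum_\nu(1+i\tau(\nu-\lambda))^{-1}\Pi_\nu f$. By the Cauchy--Schwarz inequality and $\sum_\nu\|\Pi_\nu f\|_2^2=\|f\|_2^2$,
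\[
\|\chi_{E_a}R_\tau\|_{2\to2}^2\lesssim\lambda^{-\frac12}\sum_\nu\frac{a+|\nu-\lambda|^{1/2}}{1+\tau^2(\nu-\lambda)^2}\lesssim\frac{a+\tau^{-1/2}}{\tau\sqrt\lambda}.
\]
Since $\tau^{-1/2}\le\lambda^{1/6}\le a$, the proof is complete.
\end{proof}

\end{document}
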